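\documentclass[graybox]{svmult}
\usepackage{amsmath,amssymb}

\begin{document}

\title*{Dimension-free forms of the Benedetto--Fickus theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{The Benedetto--Fickus theorem says that every local minimizer of the frame potential is global.
Mixon, Needham, Shonkwiler, and Villar extended this statement to all convex functions of the spectrum of a complex unit norm frame.
We prove two quantitative forms of their result for both real and complex frames, with constants that depend on neither the dimension nor the number of vectors.
First, turning each vector by an angle of at most $\theta$ suffices to close a $\sin^2\theta$ fraction of the optimality gap, or half that fraction in the real case.
The complex constant is sharp.
Second, every feasible spectrum is attained within a squared distance proportional to the $\ell^1$ change in spectrum, which is optimal up to a universal constant.
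This contains the bound $O(\epsilon d)$ for the Paulsen problem, and we also obtain the explicit bound $3\epsilon d$ in the real case.}

\section{Introduction}
\label{sec.intro}

Many design problems in frame theory ask for vectors of given lengths whose frame operator has favorable eigenvalues.
Let $\mathbb{F}$ be $\mathbb{R}$ or $\mathbb{C}$.
For $Z=[z_1\cdots z_n]\in\mathbb{F}^{d\times n}$, the \textbf{spectrum} $\lambda(Z)\in\mathbb{R}^d$ lists the eigenvalues of $ZZ^*$ in decreasing order, and $p(Z)\in\mathbb{R}^n$ lists the squared norms $\|z_j\|^2$ for $j\in[n]:=\{1,\ldots,n\}$.
We write $\operatorname{S}(d,n)$ for the set of $Z$ for which $p(Z)$ is the all-ones vector $\mathbf{1}$.
A member of this set is a \textbf{unit norm tight frame} if $ZZ^*=\frac{n}{d}I$.
When $n\geq d$, these are the global minimizers of the \textbf{frame potential}
\[
\operatorname{FP}\colon\operatorname{S}(d,n)\to\mathbb{R},
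\qquad
\operatorname{FP}(Z):=\|Z^*Z\|_F^2=\|\lambda(Z)\|^2.
\]
Although its domain is not convex, this objective cannot trap a local search:

\begin{proposition}[Benedetto--Fickus theorem~\cite{BF}]
Every local minimizer of the frame potential is a global minimizer.
\end{proposition}

Mixon, Needham, Shonkwiler, and Villar~\cite{MNSV} gave three strengthenings of this result.
Our starting point is the one that enlarges the class of objectives:

\begin{proposition}[Theorem~2 in~\cite{MNSV}]
\label{prop.mnsv}
Suppose $\mathbb{F}=\mathbb{C}$ and $f\colon\mathbb{R}^d\to\mathbb{R}$ is convex.
Then every local minimizer of $\operatorname{FP}_f(Z):=f(\lambda(Z))$ over $\operatorname{S}(d,n)$ is a global minimizer.
\end{proposition}

Related results treat frame completions~\cite{MRS}, fusion frames~\cite{NS}, and an unconstrained energy for Parseval frames~\cite{CNS}.
Proposition~\ref{prop.mnsv} holds because $Z\mapsto\lambda(Z)$ is open as a map from $\operatorname{S}(d,n)$ onto its image.
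Over $\mathbb{C}$, this is an instance of a general property of moment maps~\cite{Sjamaar,Knop}.
The real case was raised in~\cite{MNSV}, and it can be deduced from work of Chen and Li~\cite{CL}.
They show that a feasible change of size $\epsilon$ in the eigenvalues of a self-adjoint matrix can be realized, with the diagonal held fixed, by a perturbation of size $O(\sqrt{\epsilon})$ as $\epsilon\to0$.
Their implied constant is allowed to depend on the matrix and its size.
This leaves open how much progress a small move can make from an arbitrary point of $\operatorname{S}(d,n)$.

Uniform estimates have been pursued for one target spectrum, the constant one, under the name of the \textit{Paulsen problem}.
For $0\leq\epsilon<1$, suppose $F\in\mathbb{F}^{d\times n}$ satisfies
\begin{equation}
\label{eq.nearly}
(1-\epsilon)I\preceq FF^*\preceq(1+\epsilon)I,
\qquad
\|p(F)-\tfrac{d}{n}\mathbf{1}\|_\infty\leq\epsilon\tfrac{d}{n}.
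\end{equation}
The matrices that satisfy \eqref{eq.nearly} with $\epsilon=0$ are the \textbf{equal norm Parseval frames}, and Cahill and Casazza~\cite{CC} asked whether $F$ is within squared distance $O(\epsilon d)$ of one.
Kwok, Lau, Lee, and Ramachandran~\cite{KLLR} proved the bound $O(\epsilon d^{13/2})$, which Hamilton and Moitra~\cite{HM} improved to $O(\epsilon d^2)$.
Ramachandran~\cite{Ram} obtained $O(\epsilon d)$ in a restricted range of parameters, and an unrestricted bound of this order for real frames has been announced by Lau and Ramachandran~\cite{LR}.
The complex case was settled very recently:

\begin{proposition}[Mixon--Needham--Shonkwiler~\cite{MNS}]
\label{prop.mns}
If $n>d$ and $F\in\mathbb{C}^{d\times n}$ satisfies \eqref{eq.nearly}, then some equal norm Parseval frame $W\in\mathbb{C}^{d\times n}$ satisfies $\|W-F\|_F^2\leq3\epsilon d$.
\end{proposition}

This paper gives dimension-free estimates for all spectra and both fields.
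In Section~\ref{sec.reflections}, we move the spectrum along any line segment while controlling the angle by which each column turns (Theorem~\ref{thm.segment}).
This upgrades Proposition~\ref{prop.mnsv} to a uniform rate of descent.
In Section~\ref{sec.entropy}, we prove our main result (Theorem~\ref{thm.l1}): there is a universal constant $C$ such that for all $Z,Y\in\operatorname{S}(d,n)$, some $W\in\operatorname{S}(d,n)$ satisfies
\[
\lambda(W)=\lambda(Y),
\qquad
\|W-Z\|_F^2\leq C\|\lambda(Z)-\lambda(Y)\|_1.
\]
Even for tight frames, this goes beyond the bound $O(\epsilon d)$, since it charges for the average error instead of the largest one.
Section~\ref{sec.signs} extends Proposition~\ref{prop.mns} to real frames with the same constant (Theorem~\ref{thm.paulsen}).

We use the real inner product $\langle X,Y\rangle:=\operatorname{Re}\operatorname{tr}(X^*Y)$ on matrices.
For $J\subseteq[n]$, we let $X_J$ denote the submatrix of columns indexed by $J$, and $\mathbf{1}_J\in\mathbb{R}^n$ the indicator of $J$.
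Theorems~\ref{thm.segment} and~\ref{thm.l1} hold for all $d,n\in\mathbb{N}$, but we assume $d\leq n$ in all lemmas and proofs.
Nothing is lost, since for $n<d$ one may work in an $n$-dimensional subspace that contains the columns of $Z$.

\section{Determinants and reflections}
\label{sec.reflections}

Put $\kappa:=1$ if $\mathbb{F}=\mathbb{C}$ and $\kappa:=2$ if $\mathbb{F}=\mathbb{R}$.
Our first result controls every column separately.

\begin{theorem}
\label{thm.segment}
Given $Z,Y\in\operatorname{S}(d,n)$ and $t\in[0,1]$, there exists $W\in\operatorname{S}(d,n)$ such that
\[
\lambda(W)=(1-t)\lambda(Z)+t\lambda(Y),
\qquad
|w_j^*z_j|^2\geq1-\kappa t
\quad\forall j\in[n].
\]
\end{theorem}

\begin{corollary}
\label{cor.descent}
Given a convex $f\colon\mathbb{R}^d\to\mathbb{R}$, a point $Z\in\operatorname{S}(d,n)$, and $\theta\in[0,\frac{\pi}{2}]$, there exists $W\in\operatorname{S}(d,n)$ such that $w_j^*z_j\geq\cos\theta$ for every $j\in[n]$ and
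\[
\operatorname{FP}_f(W)-\min\operatorname{FP}_f
\leq\Big(1-\frac{\sin^2\theta}{\kappa}\Big)\Big(\operatorname{FP}_f(Z)-\min\operatorname{FP}_f\Big).
\]
In particular, every local minimizer of $\operatorname{FP}_f$ is global over either field.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.segment} with a global minimizer $Y$ and $t=\kappa^{-1}\sin^2\theta$, and multiply each $w_j$ by a unimodular scalar so that $w_j^*z_j\geq0$.
The inequality is then the convexity of $f$.
For the last claim, take $\theta$ small.
\qed
\end{proof}

No constant smaller than $\kappa=1$ works in every dimension.
To see this, take $n\geq d\geq2$, $Z=[e_1\cdots e_1]$, and $f(\lambda)=\lambda_1$.
Then $\operatorname{FP}_f(Z)=n$ and $\min\operatorname{FP}_f=\frac{n}{d}$, while every admissible $W$ has $\operatorname{FP}_f(W)\geq n\cos^2\theta$.
This forces $\kappa\geq1-\frac{1}{d}$.

To prove Theorem~\ref{thm.segment}, we first encode the spectrum by quadratic equations, using the standard quiver model of a flag manifold (see, e.g., \cite{Nakajima}).
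A \textbf{chain} is a tuple $B=(B_1,\ldots,B_d)$ with $B_k\in\mathbb{F}^{k\times(k+1)}$ for $k<d$ and $B_d\in\mathbb{F}^{d\times n}$.
Chains form a Euclidean space under $\langle A,B\rangle:=\sum_k\langle A_k,B_k\rangle$.
Given $\lambda_1\geq\cdots\geq\lambda_d\geq\lambda_{d+1}:=0$, we call $B$ \textbf{$\lambda$-balanced} if
\[
\mu_k(B):=B_kB_k^*-B_{k-1}^*B_{k-1}=(\lambda_k-\lambda_{k+1})I_k
\qquad\forall k\in[d].
\]
Here and below, terms with index $0$ are omitted.

\begin{lemma}
\label{lem.balanced}
A matrix $Z\in\mathbb{F}^{d\times n}$ has spectrum $\lambda$ if and only if it is the last entry of a $\lambda$-balanced chain.
\end{lemma}

\begin{proof}
Suppose $B$ is $\lambda$-balanced.
The eigenvalues of $B_{k-1}^*B_{k-1}$ are those of $B_{k-1}B_{k-1}^*$ together with $0$.
By induction, $B_kB_k^*$ has eigenvalues $\{\lambda_i-\lambda_{k+1}\}_{i\in[k]}$, and so $\lambda(B_d)=\lambda$.
Conversely, write $Z=U\operatorname{diag}(\sqrt{\lambda})V$, where $U$ is unitary and $V\in\mathbb{F}^{d\times n}$ has orthonormal rows.
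If $U=I$, take $B_d:=Z$ and
\begin{equation}
\label{eq.standard}
B_k:=\Big[\,\operatorname{diag}\big\{\sqrt{\lambda_i-\lambda_{k+1}}\big\}_{i\in[k]}\ \ 0\,\Big]
\qquad\forall k<d.
\end{equation}
In general, also multiply $B_{d-1}$ on the right by $U^*$.
\qed
\end{proof}

Each $J\subseteq[n]$ of size $k\in[d]$ determines a nonzero polynomial
\[
g_J(B):=\det\big((B_kB_{k+1}\cdots B_d)_J\big).
\]
To a family $c=\{c_J\}$ of nonnegative \textbf{weights} on these sets, we associate
\[
\varphi_c(B):=\sum_{J:c_J>0}c_J\log|g_J(B)|^2,
\qquad
\nu(c)_i:=\sum_{|J|\geq i}c_J,
\qquad
q(c):=\sum_Jc_J\mathbf{1}_J.
\]
The gradient of $\varphi_c$ changes our quadratic constraints at a constant rate, and the increment of a quadratic map along a segment equals its derivative at the midpoint.
As in the implicit midpoint rule, these two facts produce an exact step of any length.

\begin{lemma}
\label{lem.reflection}
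Given a $\lambda$-balanced chain $A$ and weights $c$, the function $\varphi_c(B)-4\|B-A\|^2$ attains its maximum over all chains $B$.
For every maximizer $B$, the reflection $R:=2B-A$ is $(\lambda+\nu(c))$-balanced, and $p(R_d)=p(A_d)+q(c)$.
\end{lemma}

\begin{proof}
The objective is upper semicontinuous, is finite somewhere, and tends to $-\infty$ as $\|B\|\to\infty$.
Thus a maximizer $B$ exists, and the objective is smooth near $B$.
Put $X:=B-A$, so that $A=B-X$ and $R=B+X$.

Fix $k\in[d]$ and a self-adjoint $H\in\mathbb{F}^{k\times k}$, and replace $(B_{k-1},B_k)$ by $(B_{k-1}e^{-sH},e^{sH}B_k)$ for real $s$.
This multiplies $g_J$ by $e^{s\operatorname{tr}H}$ if $|J|=k$, and leaves $g_J$ unchanged otherwise.
Differentiating the objective at $s=0$ gives
\[
2\sum_{|J|=k}c_J\operatorname{tr}H
=8\langle X_k,HB_k\rangle-8\langle X_{k-1},B_{k-1}H\rangle
=2\operatorname{tr}\big(H(\mu_k(R)-\mu_k(A))\big).
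\]
Since $H$ is arbitrary, $\mu_k(R)=\mu_k(A)+\sum_{|J|=k}c_JI_k$, as required.
Next, multiply the $j$th column of $B_d$ by $e^s$.
This multiplies $g_J$ by $e^s$ if $j\in J$ and leaves it unchanged otherwise, and so
\[
2q(c)_j=8\langle X_de_j,B_de_j\rangle=2\big(\|R_de_j\|^2-\|A_de_j\|^2\big).
\]
This is the second claim.
\qed
\end{proof}

We bound the length of this step by restricting to lines.
The following is a version of the estimate of Mhaskar and Saff~\cite{MS} for where a weighted polynomial attains its maximum.

\begin{lemma}
\label{lem.line}
Let $u(s):=\sum_ic_i\log|\ell_i(s)|^2$ be a finite sum, where the numbers $c_i>0$ have total $q$ and each $\ell_i$ is a polynomial of degree at most $1$ with $\ell_i(1)=1$.
If $u(s)\leq r(|s|^2-1)$ for every $s\in\mathbb{F}$, then $r\leq\kappa q$.
\end{lemma}

\begin{proof}
Suppose $\mathbb{F}=\mathbb{C}$, and fix $\rho\in(0,1)$.
The function $u(s)-q\log|s|^2$ is subharmonic on $|s|>\rho$, including at infinity.
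The maximum principle at $s=1$ gives $0\leq r(\rho^2-1)-q\log\rho^2$.
Dividing by $1-\rho^2$ and sending $\rho\to1$ gives $r\leq q$.

Now suppose $\mathbb{F}=\mathbb{R}$.
Fix $\rho>1$ and put $s(\zeta):=(\zeta+\zeta^{-1})/(\rho+\rho^{-1})$.
Since $s(\zeta)$ is real when $|\zeta|=1$, the inequality
\[
u(s(\zeta))-q\log|\zeta|^2
\leq r\bigg(\frac{2+2\operatorname{Re}\zeta^{-2}}{(\rho+\rho^{-1})^2}-1\bigg)
\]
holds on the unit circle.
On $|\zeta|>1$, including at infinity, the left-hand side is subharmonic and the right-hand side is harmonic.
The inequality therefore holds at $\zeta=\rho$, where it reads $r\frac{\rho^2-1}{\rho^2+1}\leq q\log\rho^2$.
Dividing by $\rho^2-1$ and sending $\rho\to1$ gives $r\leq2q$.
\qed
\end{proof}

\begin{lemma}
\label{lem.addition}
Given $Z\in\mathbb{F}^{d\times n}$ and weights $c$, there exists $W\in\mathbb{F}^{d\times n}$ such that
\[
\lambda(W)=\lambda(Z)+\nu(c),
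\quad
p(W)=p(Z)+q(c),
\quad
\|w_j-z_j\|^2\leq\kappa\,q(c)_j
\quad\forall j\in[n].
\]
\end{lemma}

\begin{proof}
Extend $Z$ to a $\lambda(Z)$-balanced chain $A$, take $B$ and $R$ from Lemma~\ref{lem.reflection}, and put $W:=R_d$.
The two identities follow from Lemmas~\ref{lem.balanced} and~\ref{lem.reflection}.
Fix $j$, and let $B(s)$ be the chain obtained from $B$ by replacing the $j$th column of $B_d$ with $z_j+\frac{s}{2}(w_j-z_j)$.
Then $B(1)=B$, and $g_J(B(s))$ is affine in $s$ and constant unless $j\in J$.
Since $B$ is a maximizer,
\[
\varphi_c(B(s))-\varphi_c(B)\leq\|w_j-z_j\|^2(|s|^2-1)
\qquad\forall s\in\mathbb{F},
\]
and so Lemma~\ref{lem.line} applies with $q=q(c)_j$.
\qed
\end{proof}

Our weights come from determinantal measures~\cite{Lyons}.
Given $V\in\mathbb{F}^{d\times n}$ with orthonormal rows, let $V_k$ consist of its first $k$ rows, and put $\pi_k(J):=|\det(V_k)_J|^2$ for $|J|=k$.
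The Cauchy--Binet formula shows that $\pi_k$ is a probability distribution, and that $J\sim\pi_k$ avoids a set $E$ with probability $\det(I-(V_k)_E^*(V_k)_E)$.
Taking $|E|\leq2$ gives, for $j\neq\ell$,
\begin{equation}
\label{eq.marginals}
\mathbb{P}(j\in J)=\|V_ke_j\|^2,
\qquad
\mathbb{P}(j\in J,\ \ell\notin J)\geq\mathbb{P}(j\in J)\,\mathbb{P}(\ell\notin J).
\end{equation}
Summation by parts then yields
\begin{equation}
\label{eq.norms}
p\big(\operatorname{diag}(\sqrt{\lambda})V\big)
=\sum_{k\in[d]}(\lambda_k-\lambda_{k+1})\sum_{|J|=k}\pi_k(J)\mathbf{1}_J.
\end{equation}

\begin{proof}[of Theorem~\ref{thm.segment}]
Write $Y=U\operatorname{diag}(\sqrt{\lambda})V$ with $\lambda=\lambda(Y)$, and put $c_J:=t(\lambda_k-\lambda_{k+1})\pi_k(J)$ for $|J|=k$.
Then $\nu(c)=t\lambda(Y)$, and $q(c)=t\mathbf{1}$ by \eqref{eq.norms}.
Applying Lemma~\ref{lem.addition} to $\sqrt{1-t}\,Z$ gives $W\in\operatorname{S}(d,n)$ with the desired spectrum.
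The squared distance from $w_j$ to the span of $z_j$ is
\[
1-|w_j^*z_j|^2\leq\|w_j-\sqrt{1-t}\,z_j\|^2\leq\kappa t,
\]
which completes the proof.
\qed
\end{proof}

We close this section by explaining why we did not use eigensteps.
In the arXiv version of~\cite{MNSV}, Proposition~\ref{prop.mnsv} is derived from the assertion (Lemma~8 there) that $Z\mapsto\{\lambda([z_1\cdots z_j])\}_{j\in[n]}$ is an open map onto the polytope of interlacing sequences.
That assertion fails at $Z=[e_1\ \ e_2\ \ a(e_1+e_3)]\in\operatorname{S}(3,3)$, where $a=1/\sqrt{2}$.
The sequence
\[
(1,0,0),\qquad(1+\epsilon,1-\epsilon,0),\qquad(1+a,1+\epsilon,1-a-\epsilon)
\]
is the image of $Z$ when $\epsilon=0$, and it lies in the polytope for small $\epsilon>0$.
If $W$ realizes it for such an $\epsilon$, then the simple eigenvalue $1+\epsilon$ of $w_1w_1^*+w_2w_2^*$ survives the addition of $w_3w_3^*$.
Hence $w_3$ is orthogonal to the corresponding eigenvector, which has the form $w_1+\zeta w_2$ with $|\zeta|=1$.
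It follows that $|w_3^*w_1|=|w_3^*w_2|$, which is impossible near $Z$.
Proposition~\ref{prop.mnsv} itself is unaffected, as Corollary~\ref{cor.descent} shows.

\section{Entropy and Gaussian perturbations}
\label{sec.entropy}

A small change in a few eigenvalues need not be a small fraction of any feasible segment, and then Theorem~\ref{thm.segment} says little.
The following result handles every change of spectrum, and it also tolerates errors in the column norms.

\begin{theorem}
\label{thm.l1}
There is a universal constant $C\leq3\cdot10^6$ such that for every $Z\in\mathbb{F}^{d\times n}$ and $Y\in\operatorname{S}(d,n)$, there exists $W\in\operatorname{S}(d,n)$ with $\lambda(W)=\lambda(Y)$ and
\[
\|W-Z\|_F^2\leq C\Big(\|\lambda(Z)-\lambda(Y)\|_1+\|p(Z)-\mathbf{1}\|_1\Big).
\]
\end{theorem}

Up to the value of $C$, this is optimal for every $d$, $n$, and $Y$.
Indeed, if $Z=[e_1\cdots e_1]$, then every $W$ with $\lambda(W)=\lambda(Y)$ satisfies
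\[
\|W-Z\|_F^2\geq n-\|e_1^*W\|^2\geq n-\lambda(Y)_1=\tfrac{1}{2}\|\lambda(Z)-\lambda(Y)\|_1.
\]
When $n\geq d$, we may take $Y$ to be tight.
By Cauchy--Schwarz, every $Z\in\operatorname{S}(d,n)$ is then within squared distance $C\sqrt{d\operatorname{FP}(Z)-n^2}$ of a unit norm tight frame.
Also, after rescaling, every $F\in\mathbb{F}^{d\times n}$ is within squared distance
\begin{equation}
\label{eq.l1 paulsen}
C\Big(\|\lambda(F)-\mathbf{1}\|_1+\|p(F)-\tfrac{d}{n}\mathbf{1}\|_1\Big)
\end{equation}
of an equal norm Parseval frame.

Our strategy is to impose the spectrum first, and then repeatedly remove a fixed fraction of the \textbf{norm error} $\eta(Z):=\frac{1}{2}\|p(Z)-\mathbf{1}\|_1$.

\begin{lemma}
\label{lem.step}
Given $Z\in\mathbb{F}^{d\times n}$ with $\|Z\|_F^2=n$, there exists $W\in\mathbb{F}^{d\times n}$ such that
\[
\lambda(W)=\lambda(Z),
\qquad
\eta(W)\leq\tfrac{35}{36}\eta(Z),
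\qquad
\|W-Z\|_F\leq32\sqrt{\eta(Z)}.
\]
\end{lemma}

We first check that this lemma implies the theorem.

\begin{proof}[of Theorem~\ref{thm.l1}]
Put $\Delta:=\|\lambda(Z)-\lambda(Y)\|_1+\|p(Z)-\mathbf{1}\|_1$.
Write $Z=U\operatorname{diag}(\sqrt{\lambda(Z)})V$ and take $Z^{(0)}:=U\operatorname{diag}(\sqrt{\lambda(Y)})V$.
Both $\|Z^{(0)}-Z\|_F^2$ and $\|p(Z^{(0)})-p(Z)\|_1$ are at most $\|\lambda(Z)-\lambda(Y)\|_1$, and so $\eta(Z^{(0)})\leq\Delta/2$.
Iterating Lemma~\ref{lem.step} from $Z^{(0)}$ produces a Cauchy sequence.
Its limit $W$ has spectrum $\lambda(Y)$, has norm error $0$, and satisfies
\[
\|W-Z\|_F
\leq\sqrt{\Delta}+32\sqrt{\Delta/2}\sum_{m\geq0}\big(\tfrac{35}{36}\big)^{m/2}
\leq\Big(1+\frac{32\cdot72}{\sqrt{2}}\Big)\sqrt{\Delta}.
\]
Squaring gives the result.
\qed
\end{proof}

To prove Lemma~\ref{lem.step}, we will apply Lemma~\ref{lem.reflection} with weights obtained by modifying the distributions $\pi_k$ of $Z$.
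The step will be short because the modified distributions are close, in relative entropy, to those of a random perturbation of $Z$.
This requires three lemmas.

The first compares determinants with distances.
Fix $\lambda_1>\cdots>\lambda_d>0$, and put
\[
\delta_k:=\lambda_k-\lambda_{k+1},
\qquad
a_{mi}:=\sqrt{\lambda_i-\lambda_{m+1}},
\qquad
\gamma_k:=\prod_{i=1}^k\prod_{m=k}^da_{mi}.
\]
For $V\in\mathbb{C}^{d\times n}$ with orthonormal rows, let $A(V)$ denote the chain \eqref{eq.standard} with last entry $\operatorname{diag}(\sqrt{\lambda})V$.
Its norm does not depend on $V$, and $A(V)_k\cdots A(V)_d$ is the product of a diagonal matrix of determinant $\gamma_k$ with $V_k$.
Part~(a) below is an inequality of Kempf--Ness type~\cite{KN}.

\begin{lemma}
\label{lem.qr}
Suppose $V,\tilde{V}\in\mathbb{C}^{d\times n}$ have orthonormal rows, and put $A:=A(V)$.
\begin{itemize}
\item[(a)]
Every complex chain $B$ satisfies
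\[
\sum_{k\in[d]}\delta_k\log\bigg(\gamma_k^{-2}\sum_{|J|=k}|g_J(B)|^2\bigg)\leq\|B\|^2-\|A\|^2.
\]
\item[(b)]
There is a complex chain $B$ such that $\|B\|=\|A\|$, $|g_J(B)|=\gamma_k|\det(\tilde{V}_k)_J|$ whenever $|J|=k$, and
\[
\|B-A\|^2\leq-\sum_{k\in[d]}\delta_k\log|\det(\tilde{V}_kV_k^*)|^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take any complex chain $B$.
Successive QR factorizations give unitary matrices $U_d,\ldots,U_1$ such that $U_dB_dV^*$ and the matrices $U_mB_mU_{m+1}^*$ for $m<d$ are upper triangular, with nonnegative diagonal entries $t_{di}$ and $t_{mi}$, respectively.
Define $B'_d:=U_dB_d$ and $B'_m:=U_mB_mU_{m+1}^*$.
Then $\|B'\|=\|B\|$ and $|g_J(B')|=|g_J(B)|$ for every $J$.
Triangularity gives $|\det(B_k\cdots B_dV_k^*)|=\prod_{i=1}^k\prod_{m=k}^dt_{mi}$.
Since $\sum_{k=i}^m\delta_k=a_{mi}^2$ and $\log x\leq x-1$, we obtain
\begin{align}
\nonumber
\sum_{k\in[d]}\delta_k\log\frac{|\det(B_k\cdots B_dV_k^*)|^2}{\gamma_k^2}
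&=2\sum_{i\leq m}a_{mi}^2\log\frac{t_{mi}}{a_{mi}}
\leq2\sum_{i\leq m}a_{mi}(t_{mi}-a_{mi})\\
\label{eq.qr}
&=2\langle B'-A,A\rangle
=\|B\|^2-\|A\|^2-\|B'-A\|^2.
\end{align}
For (b), apply \eqref{eq.qr} to the chain $A(\tilde{V})$ and take the resulting $B'$.
For (a), we may assume that each $B_k\cdots B_d$ has rank $k$, since the left-hand side is $-\infty$ otherwise.
The row spaces of these matrices are nested and the claim does not depend on $V$, so we may choose $V$ such that $V_k$ has the same row space as $B_k\cdots B_d$ for every $k$.
Then $|\det(B_k\cdots B_dV_k^*)|^2=\sum_{|J|=k}|g_J(B)|^2$ by Cauchy--Binet, and \eqref{eq.qr} gives (a).
\qed
\end{proof}

From now on, $G$ denotes an $n\times n$ matrix of independent standard complex Gaussians, so that $\mathbb{E}|G_{j\ell}|^2=1$.
The second lemma reverses Jensen's inequality, in the spirit of Barvinok's determinant estimators~\cite{Barvinok}.
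The loss is proportional to the average degree of the determinant as a polynomial in $G$, and not to $n$.

\begin{lemma}
\label{lem.gaussian}
Given $K\in\mathbb{C}^{n\times n}$, put $L:=\mathbb{E}\log|\det(I+GK)|^2$ and $\Phi(t):=\mathbb{E}|\det(I+\sqrt{t}\,GK)|^2$.
Then $L\geq0$ and
\[
L\geq\log\Phi(1)-7\,\frac{\Phi'(1)}{\Phi(1)}.
\]
\end{lemma}

\begin{proof}
By the unitary invariance of $G$, we may take $K=\operatorname{diag}\{\sqrt{x_i}\}_{i\in[n]}$ with $x_1\geq\cdots\geq x_n\geq0$.
Expand the determinant in principal minors of $G$.
These minors are orthogonal in $L^2$, and a minor of order $m$ has second moment $m!$.
Thus
\[
\Phi(t)=\sum_{E\subseteq[n]}|E|!\,t^{|E|}\prod_{i\in E}x_i
=\int_0^\infty e^{-w}\prod_{i\in[n]}(1+twx_i)\,dw.
\]
Multiplying the columns of $G$ by independent uniform phases does not change its law.
The determinant is affine in each phase, and the mean of $\log|a+b\zeta|$ over the unit circle is $\log\max\{|a|,|b|\}$.
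Averaging over one phase at a time shows that $L$ is at least the expected logarithm of the squared modulus of any one term in the expansion.
The squared modulus of a minor of order $m$ is a product of gamma variables with shapes $1,\ldots,m$.
A gamma variable of shape $i$ is a sum of $i$ standard exponentials, each with expected logarithm greater than $-1$, so its own expected logarithm is at least $\log i-1$ by the AM--GM inequality.
Hence
\begin{equation}
\label{eq.one term}
L\geq\log(m!\,x_1\cdots x_m)-m
\qquad\forall m\in\{0,\ldots,n\}.
\end{equation}
In particular, $L\geq0$.

Put $\overline{m}:=\Phi'(1)/\Phi(1)$.
If $\overline{m}\leq\frac{1}{2}$, then $\Phi(1)-1\leq\Phi'(1)$ gives $\log\Phi(1)\leq-\log(1-\overline{m})\leq2\overline{m}$, and we are done.
Otherwise, let $w>0$ be random with density $e^{-w}\prod_i(1+wx_i)/\Phi(1)$, and put $y:=\sum_i\frac{wx_i}{1+wx_i}$.
Then $\mathbb{E}y=\overline{m}$ and $\mathbb{E}w=\overline{m}+1\leq3\overline{m}$.
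Let $m$ count the indices with $wx_i>1$, so that $m\leq2y$.
We combine the inequality $\log(1+x)\leq\max\{\log x,0\}+\frac{2x}{1+x}$ with \eqref{eq.one term} and $w^m/m!\leq e^w$ to get
\[
\sum_{i\in[n]}\log(1+wx_i)
\leq\log(w^mx_1\cdots x_m)+2y
\leq L+w+4y.
\]
Since $\mathbb{E}\prod_i(1+wx_i)^{-1}=1/\Phi(1)$, Jensen's inequality shows that the left-hand side has expectation at least $\log\Phi(1)$.
Therefore $\log\Phi(1)\leq L+7\overline{m}$.
\qed
\end{proof}

Next, we describe the perturbation and the modified distributions.
Fix disjoint sets $E_+,E_-\subseteq[n]$.
A \textbf{profile} is a matrix $s_{j\ell}=\alpha_j\beta_\ell$ whose row and column sums are at most $1$, where $\alpha,\beta\in[0,\infty)^n$ are supported on $E_+$ and $E_-$, respectively.
A profile determines the random matrix
\[
T:=I+N,
\qquad
N:=\tfrac{1}{4}\operatorname{diag}(\sqrt{\alpha})\,G\operatorname{diag}(\sqrt{\beta}).
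\]
Since $N^2=0$, we have $\det T=1$ and $T^{-1}=I-N$.
A profile also determines a random exchange.
Draw $J_0\sim\pi_k$, and then draw a (possibly empty) matching $M$ between $E_+\cap J_0$ and $E_-\setminus J_0$ with probability $s^M/h(J_0)$.
Here, $s^M:=\prod_{(j,\ell)\in M}s_{j\ell}$, and $h(J_0)$ is the sum of $s^M$ over all such matchings.
Form $J$ from $J_0$ by replacing $j$ with $\ell$ for each $(j,\ell)\in M$, and let $\pi'_k$ denote the law of $J$.

\begin{lemma}
\label{lem.exchange}
Fix a profile and $k\in[d]$, and suppose no $k\times k$ minor of $V_k$ vanishes.
\begin{itemize}
\item[(a)]
For $j\in E_+\cap J_0$ and $\ell\in E_-\setminus J_0$, it holds that $\frac{1}{4}s_{j\ell}\leq\mathbb{P}((j,\ell)\in M\mid J_0)\leq s_{j\ell}$.
\item[(b)]
It holds that
\[
\mathbb{E}\sum_{|J|=k}\pi'_k(J)\log\frac{\pi'_k(J)}{|\det(V_kT)_J|^2}\leq17\,\mathbb{E}|M|.
\]
\item[(c)]
The determinant $D_k:=\det(V_kTT^*V_k^*)$ satisfies
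\[
\mathbb{E}\log D_k\leq\frac{1}{16}\min\bigg\{\sum_{j,\ell}s_{j\ell}\|V_ke_j\|^2,\ \sum_{j,\ell}s_{j\ell}\big(1-\|V_ke_\ell\|^2\big)\bigg\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a)
Sort the matchings according to the partner, if any, of a given vertex.
Since the row and column sums of $s$ are at most $1$, deleting that vertex divides the total weight of all matchings by a factor in $[1,2]$.
The probability in question equals $s_{j\ell}\,h((J_0\setminus\{j\})\cup\{\ell\})/h(J_0)$, and the numerator is obtained by deleting two vertices.
This proves (a), and deleting all vertices of $M$ similarly gives
\begin{equation}
\label{eq.h}
1\leq h(J)\leq h(J_0)\leq4^{|M|}h(J).
\end{equation}

(b)
Fix $J$, and expand $\det(V_k(I+\sqrt{t}\,N))_J$ by multilinearity in the columns.
The nonzero terms are indexed by the matchings $M$ between $E_+\setminus J$ and $E_-\cap J$, that is, by the pairs $(J_0,M)$ that lead to $J$.
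The term for such a pair is $\pm\det(V_k)_{J_0}\prod_{(j,\ell)\in M}\sqrt{t}\,N_{j\ell}$.
These terms are orthogonal in $L^2$, and so
\[
\Phi_J(t):=\mathbb{E}|\det(V_k(I+\sqrt{t}\,N))_J|^2
=\pi'_k(J)\,\mathbb{E}\big[h(J_0)(t/16)^{|M|}\,\big|\,J\big].
\]
Put $m_J:=\mathbb{E}[\,|M|\mid J\,]$.
By \eqref{eq.h} and Jensen's inequality,
\[
\Phi_J(4)\leq\pi'_k(J)h(J),
\qquad
\Phi_J(1)\geq\pi'_k(J)h(J)16^{-m_J}.
\]
Since $\Phi_J$ has nonnegative coefficients, $\log\Phi_J(t)$ is convex in $\log t$, whence
\[
\frac{\Phi_J'(1)}{\Phi_J(1)}\leq\frac{\log\Phi_J(4)-\log\Phi_J(1)}{\log4}\leq2m_J.
\]
As $(V_k)_J$ is invertible, the identity $\det(I+XY)=\det(I+YX)$ gives a deterministic $K$ for which $\det(V_k(I+\sqrt{t}\,N))_J=\det(V_k)_J\cdot\det(I+\sqrt{t}\,GK)$.
Lemma~\ref{lem.gaussian} now yields
\[
\mathbb{E}\log|\det(V_kT)_J|^2
\geq\log\Phi_J(1)-14m_J
\geq\log\pi'_k(J)-17m_J.
\]
Averaging over $J\sim\pi'_k$ proves (b).

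(c)
Every positive definite $X$ satisfies $\log\det X\leq\operatorname{tr}(X-I)$.
Since $\mathbb{E}N=0$, it follows that $\mathbb{E}\log D_k\leq\mathbb{E}\|V_kN\|_F^2$, which is the first bound.
Let the rows of $Q$ complete those of $V_k$ to an orthonormal basis.
Jacobi's complementary minor identity gives $D_k=\det(Q(I-N)^*(I-N)Q^*)$, and so $\mathbb{E}\log D_k\leq\mathbb{E}\|QN^*\|_F^2$, which is the second bound.
\qed
\end{proof}

With these three lemmas in hand, we return to the step that drives the iteration.

\begin{proof}[of Lemma~\ref{lem.step}]
After a change of orthonormal basis, $Z=\operatorname{diag}(\sqrt{\lambda})V$.
By compactness, the set of $Z$ for which the conclusion holds is closed.
We may therefore assume that $\lambda_1>\cdots>\lambda_d>0$ and that no $k\times k$ minor of any $V_k$ vanishes.
(Such $V$ are dense, as one sees by applying Gram--Schmidt to a generic perturbation.)
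Put $p:=p(Z)$ and $\eta:=\eta(Z)$.
If $\eta=0$, we take $W=Z$, so suppose $\eta>0$.

\medskip
\noindent\textit{Step 1: Choosing a profile.}
Put $b_j:=|p_j-1|$.
Since $\sum_jp_j=n$, these numbers sum to $\eta$ over each of the sets $\{j:p_j>1\}$ and $\{\ell:p_\ell<1\}$.
In what follows, $j$ belongs to the first set and $\ell$ to the second.
Let $\xi_1,\ldots,\xi_n$ be independent, where $\xi_m$ equals $\lambda_i$ with probability $|V_{im}|^2$ and equals $0$ with the remaining probability.
Then $\mathbb{E}\xi_m=p_m$, and $\mathbb{P}(\xi_m>\tau)=\|V_ke_m\|^2$ for $\tau\in(\lambda_{k+1},\lambda_k)$.
Writing $x_+:=\max\{x,0\}$, define
\begin{gather*}
r_j:=\mathbb{E}(\xi_j-1)_+=\int_1^\infty\mathbb{P}(\xi_j>\tau)\,d\tau,
\qquad
r_\ell:=\mathbb{E}(1-\xi_\ell)_+=\int_0^1\mathbb{P}(\xi_\ell\leq\tau)\,d\tau,\\
\rho_{j\ell}:=\sum_{k\in[d]}\delta_k\,\mathbb{P}_{J_0\sim\pi_k}(j\in J_0,\ \ell\notin J_0).
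\end{gather*}
Jensen's inequality gives $r_j\geq b_j$ and $r_\ell\geq b_\ell$.
We claim that
\begin{equation}
\label{eq.rho}
\max\{r_j,r_\ell\}\leq\rho_{j\ell}\leq r_j+r_\ell.
\end{equation}
View the sum that defines $\rho_{j\ell}$ as an integral over $\tau\in(0,\lambda_1)$, in which the $k$th term accounts for $(\lambda_{k+1},\lambda_k)$.
The upper bound follows by estimating the integrand by $\mathbb{P}(\xi_j>\tau)$ when $\tau>1$ and by $\mathbb{P}(\xi_\ell\leq\tau)$ when $\tau<1$.
By \eqref{eq.marginals}, the integrand is at least $\mathbb{P}(\xi_\ell\leq\tau<\xi_j)$, and so $\rho_{j\ell}\geq\mathbb{E}(\xi_j-\xi_\ell)_+$.
Since $\mathbb{E}\xi_\ell<1<\mathbb{E}\xi_j$, Jensen's inequality in $\xi_\ell$ bounds this below by $r_j$, and Jensen's inequality in $\xi_j$ bounds it below by $r_\ell$.

Now compare a median of the $r_j$, weighted by $b_j$, with a median of the $r_\ell$, weighted by $b_\ell$.
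From the set with the larger median (either set in case of a tie), keep the indices at or above its median.
From the other set, keep those at or below its median.
This produces $E_+\subseteq\{j:p_j>1\}$ and $E_-\subseteq\{\ell:p_\ell<1\}$, each of weight at least $\eta/2$, such that $\max\{r_j,r_\ell\}$ is either always $r_j$ or always $r_\ell$ on $E_+\times E_-$.
Consequently,
\[
s_{j\ell}:=\frac{b_jb_\ell}{2\eta\max\{r_j,r_\ell\}}
\qquad\forall(j,\ell)\in E_+\times E_-
\]
has product form.
Its row and column sums are at most $\frac{1}{2}$ because $r_j\geq b_j$ and $r_\ell\geq b_\ell$, so extending by zero gives a profile.
By \eqref{eq.rho}, on $E_+\times E_-$ we have
\begin{equation}
\label{eq.profile}
\frac{b_jb_\ell}{2\eta}\leq s_{j\ell}\rho_{j\ell}\leq s_{j\ell}(r_j+r_\ell)\leq\frac{b_jb_\ell}{\eta}.
\end{equation}

\medskip
\noindent\textit{Step 2: Reducing the norm error.}
Run the random exchange for each $k$, and call the resulting matching $M_k$.
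Put $y_{j\ell}:=\sum_k\delta_k\mathbb{P}((j,\ell)\in M_k)$.
By \eqref{eq.norms},
\[
p':=\sum_{k\in[d]}\delta_k\sum_{|J|=k}\pi'_k(J)\mathbf{1}_J=p+\sum_{j,\ell}y_{j\ell}(e_\ell-e_j).
\]
Lemma~\ref{lem.exchange}(a) gives $\frac{1}{4}s_{j\ell}\rho_{j\ell}\leq y_{j\ell}\leq s_{j\ell}\rho_{j\ell}$, and so \eqref{eq.profile} implies
\begin{equation}
\label{eq.flow}
\sum_\ell y_{j\ell}\leq b_j,
\qquad
\sum_jy_{j\ell}\leq b_\ell,
\qquad
\frac{\eta}{32}\leq\sum_{j,\ell}y_{j\ell}\leq\eta.
\end{equation}
In particular, each entry of $p'$ lies between the corresponding entry of $p$ and $1$.

Put $A:=A(V)$, and define the following functions of complex chains:
\[
\psi(B):=\sum_{k\in[d]}\delta_k\sum_{|J|=k}\pi'_k(J)\log\frac{|g_J(B)|^2}{\gamma_k^2\,\pi'_k(J)},
\qquad
u(X):=\psi(A+X)-2\langle A,X\rangle.
\]
Take $c_J:=2\delta_k\pi'_k(J)$ for $|J|=k$, so that $\nu(c)=2\lambda$ and $q(c)=2p'$.
With $B=A+X$, the function $2u(X)-4\|X\|^2$ differs from $\varphi_c(B)-4\|B-\frac{1}{2}A\|^2$ by a constant.
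Let $\hat{X}$ maximize it among the chains over $\mathbb{F}$.
By Lemma~\ref{lem.reflection}, the chain $\frac{3}{2}A+2\hat{X}$ is $\frac{9}{4}\lambda$-balanced, and its last entry has squared column norms $\frac{1}{4}p+2p'$.
Therefore $W:=Z+\frac{4}{3}\hat{X}_d$ satisfies $\lambda(W)=\lambda$ and $p(W)=\frac{1}{9}p+\frac{8}{9}p'$.
By \eqref{eq.flow},
\[
\eta(W)=\eta-\frac{8}{9}\sum_{j,\ell}y_{j\ell}\leq\frac{35}{36}\eta.
\]
It remains to show that $\|\hat{X}\|^2\leq576\eta$.
Jensen's inequality and Lemma~\ref{lem.qr}(a) give $\psi(B)\leq\|B\|^2-\|A\|^2$, that is,
\begin{equation}
\label{eq.upper}
u(X)\leq\|X\|^2
\end{equation}
for every complex chain $X$.
Thus $-\|\hat{X}\|^2\geq u(\hat{X})-2\|\hat{X}\|^2$, and by the maximality of $\hat{X}$, it suffices to exhibit one chain $X$ over $\mathbb{F}$ such that
\begin{equation}
\label{eq.goal}
u(X)-2\|X\|^2\geq-576\eta.
\end{equation}

\medskip
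\noindent\textit{Step 3: Finding a complex chain.}
Let $\tilde{V}$ be the result of applying Gram--Schmidt to the rows of $VT$.
Then
\[
|\det(\tilde{V}_k)_J|^2=\frac{|\det(V_kT)_J|^2}{D_k},
\qquad
|\det(\tilde{V}_kV_k^*)|^2=\frac{|\det(I+V_kNV_k^*)|^2}{D_k}.
\]
Take $B$ from Lemma~\ref{lem.qr}(b) and put $X^\circ:=B-A$.
Since $\|B\|=\|A\|$, we have $-2\langle A,X^\circ\rangle=\|X^\circ\|^2$.
Hence $2\|X^\circ\|^2-u(X^\circ)=\|B-A\|^2-\psi(B)$, which is at most
\[
\sum_{k\in[d]}\delta_k\bigg(2\log D_k-\log|\det(I+V_kNV_k^*)|^2+\sum_{|J|=k}\pi'_k(J)\log\frac{\pi'_k(J)}{|\det(V_kT)_J|^2}\bigg).
\]
We bound the expectations of the three parts in turn.
Splitting at $\tau=1$ as in Step~1, Lemma~\ref{lem.exchange}(c) and \eqref{eq.profile} give
\[
\sum_{k\in[d]}\delta_k\,\mathbb{E}\log D_k\leq\frac{1}{16}\sum_{j,\ell}s_{j\ell}(r_j+r_\ell)\leq\frac{\eta}{16}.
\]
Next, $\det(I+V_kNV_k^*)$ has the form $\det(I+GK)$, so the second part has nonpositive expectation by Lemma~\ref{lem.gaussian}.
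By Lemma~\ref{lem.exchange}(b) and \eqref{eq.flow}, the third part has expectation at most $17\sum_{j,\ell}y_{j\ell}\leq17\eta$.
Some realization of $G$ therefore satisfies
\begin{equation}
\label{eq.complex chain}
u(X^\circ)-2\|X^\circ\|^2\geq-18\eta.
\end{equation}
This proves \eqref{eq.goal} when $\mathbb{F}=\mathbb{C}$.

\medskip
\noindent\textit{Step 4: Finding a real chain.}
Suppose $\mathbb{F}=\mathbb{R}$, and put $\sigma:=18\eta$.
By \eqref{eq.upper} and \eqref{eq.complex chain}, we have $\|X^\circ\|^2\leq\sigma$ and $u(X^\circ)\geq-\sigma$.
Write $X^\circ=X'+\mathrm{i}X''$ with real chains $X'$ and $X''$, and consider the subharmonic function $v(z):=u(X'+zX'')$.
For $|z|\leq3$, Cauchy--Schwarz gives $\|X'+zX''\|^2\leq10\sigma$, and so $v(z)\leq10\sigma$ by \eqref{eq.upper}.
Let $x$ maximize $v$ over $[-3,3]$.
On the upper half of the disk $|z|<3$, the bounded harmonic function $\omega(z):=\frac{2}{\pi}\arg\frac{3+z}{3-z}$ has boundary values $0$ on the diameter and $1$ on the arc.
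The maximum principle then gives $v\leq(1-\omega)v(x)+10\sigma\omega$ on this half-disk.
Since $\omega(\mathrm{i})=\frac{4}{\pi}\arctan\frac{1}{3}<\frac{1}{2}$ and $v(x)\leq10\sigma$, we get
\[
-\sigma\leq v(\mathrm{i})\leq\tfrac{1}{2}v(x)+5\sigma.
\]
Thus the real chain $X:=X'+xX''$ satisfies $u(X)-2\|X\|^2\geq-12\sigma-20\sigma=-576\eta$, which is \eqref{eq.goal}.
\qed
\end{proof}

\section{Random signs and the Paulsen problem}
\label{sec.signs}

Under the hypothesis \eqref{eq.nearly}, the bound \eqref{eq.l1 paulsen} is at most $2C\epsilon d$ over either field.
In this special case, a separate argument gives a far better constant.

\begin{theorem}
\label{thm.paulsen}
If $n>d$ and $F\in\mathbb{F}^{d\times n}$ satisfies \eqref{eq.nearly}, then some equal norm Parseval frame $W\in\mathbb{F}^{d\times n}$ satisfies $\|W-F\|_F^2\leq3\epsilon d$.
\end{theorem}

Only the real case is new.
The proof of Proposition~\ref{prop.mns} in~\cite{MNS} uses multiplication by $\mathrm{i}$ to construct great circles of Parseval frames.
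We replace that construction with the following lemma and keep the rest of their argument.

\begin{lemma}
\label{lem.signs}
Given $Z\in\mathbb{F}^{d\times n}$, $t\geq0$, and $q\in[0,t]^n$ with $\sum_jq_j=td$, there exists $W\in\mathbb{F}^{d\times n}$ such that
\[
WW^*=ZZ^*+tI,
\qquad
p(W)=p(Z)+q,
\qquad
\langle W,Z\rangle\geq\|Z\|_F^2.
\]
\end{lemma}

\begin{proof}
The admissible vectors $q$ form a polytope whose vertices are $t\mathbf{1}_J$ with $|J|=d$.
Thus $q=\sum_{|J|=d}c_J\mathbf{1}_J$ for some weights with total $t$.
Starting from $Z$, visit each $J$ in turn, and take a singular value decomposition $U\operatorname{diag}\{\sigma_i\}V^*$ of the current $d\times d$ submatrix indexed by $J$.
Replace each $\sigma_i$ by $\pm\sqrt{\sigma_i^2+c_J}$, with a random sign that is biased so that the mean is $\sigma_i$.
Whatever the signs, this adds $c_JI$ to the frame operator and $c_J\mathbf{1}_J$ to the squared column norms.
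The matrices form a martingale, so the last one satisfies $\mathbb{E}\langle W,Z\rangle=\|Z\|_F^2$, and some outcome is at least the mean.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm.paulsen}]
We follow the reduction in Section~4 of~\cite{MNS}.
Put
\[
H:=(FF^*)^{1/2},
\qquad
X:=H^{-1}F,
\qquad
k:=\min\{d,n-d\},
\qquad
\delta:=\frac{2\epsilon d}{(1-\epsilon)k}.
\]
Then $XX^*=I$ and $\|p(X)-\frac{d}{n}\mathbf{1}\|_\infty\leq\delta\frac{k}{n}$.
Let $X':=X$ if $k=d$, and otherwise let the rows of $X'$ complete those of $X$ to an orthonormal basis.
Either way, $X'\in\mathbb{F}^{k\times n}$ has orthonormal rows and $\|p(X')-\frac{k}{n}\mathbf{1}\|_\infty\leq\delta\frac{k}{n}$.
For $t:=\frac{\delta}{1+\delta}$, the entries of $q:=\frac{k}{n}\mathbf{1}-(1-t)p(X')$ lie in $[0,2t\frac{k}{n}]\subseteq[0,t]$ and sum to $tk$.
Applying Lemma~\ref{lem.signs} to $\sqrt{1-t}\,X'$ gives an equal norm Parseval frame $W'\in\mathbb{F}^{k\times n}$ with
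\[
\|W'-X'\|_F^2
\leq2k\Big(1-\frac{1}{\sqrt{1+\delta}}\Big)
\leq\frac{2k\delta}{2+\delta}
\leq2\epsilon d.
\]
For two matrices with orthonormal rows, the least squared distance under a left unitary rotation is $2\sum_i(1-\cos\theta_i)$, where the $\theta_i$ are the principal angles between the row spaces.
Passing to orthogonal complements preserves the nonzero principal angles.
Hence there is an equal norm Parseval frame $W\in\mathbb{F}^{d\times n}$ for which $P:=XW^*$ satisfies $0\preceq P\preceq I$ and $2\operatorname{tr}(I-P)=\|W-X\|_F^2\leq2\epsilon d$.
Finally, $I+H^2\preceq(2+\epsilon)I$ and $(H-I)^2\preceq\epsilon I$, and so
\[
\|W-F\|_F^2
=\operatorname{tr}\big((I-P)(I+H^2)\big)+\operatorname{tr}\big(P(H-I)^2\big)
\leq2\operatorname{tr}(I-P)+\epsilon d
\leq3\epsilon d,
\]
as desired.
\qed
\end{proof}

Two constants remain undetermined.
The best $C$ in Theorem~\ref{thm.l1} lies between $\frac{1}{2}$ and $3\cdot10^6$, and we have not tried to optimize it.
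The best $\kappa$ in the real case of Theorem~\ref{thm.segment} lies between $1$ and $2$.
Lemma~\ref{lem.signs} shows that $\kappa=1$ is attainable on average over the columns when $Y$ is tight, but we do not know whether it is attainable in general.

\end{document}
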